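\documentclass[a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\ITn}{\mathrm{InvTab}_n}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\dent}{Dent}

\title[Sorting labeled interval orders]
{Sorting labeled interval orders\\ into pairs of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Claesson and Hannah showed that labeled interval orders are in
  bijection with two sets of pairs of permutations, each defined by an
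  inclusion between a descent set and a set of ascent bottoms. We give a
  short direct proof. Sorting the elements of an interval order gives
  one permutation, and the sizes of their downsets encode the other. A
  reflection exchanges the two sets of pairs. The formula of Claesson
  and Hannah for the number of labeled interval orders follows.
\end{abstract}

\maketitle

\section{Introduction}

Claesson and Hannah~\cite{CH} proved that there are bijections from the
labeled interval orders on $[n]$ to each of the sets
$$\{(\pi,\tau)\in\sym_n\times\sym_n : D(\pi)\subseteq A(\tau)\}
\quad\text{and}\quad
\{(\pi,\tau)\in\sym_n\times\sym_n : A(\tau)\subseteq D(\pi)\}.
$$
Here $D$ gives the descent positions of a permutation and $A$ gives its
ascent bottoms. They deduced that the number of such orders is
\begin{equation}\label{formula}
  \sum_{\{s_1<\dots<s_k\}\subseteq[n-1]}
  \det\left[\binom{n-s_i}{s_{j+1}-s_i}\right]_{i,j=0}^{k}\;
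  \prod_{r=1}^{k+1} r^{s_r-s_{r-1}},
\end{equation}
with $s_0=0$ and $s_{k+1}=n$.

Their proof, the only one we know of, defines a sign reversing
involution on ballot matrices. It matches the fixed points with
composition matrices by repeatedly splitting rows, and matches those
with interval orders by a theorem of Dukes, Jel\'inek and
Kubitzke~\cite{DJK}. The fixed points are then converted to pairs of
permutations by way of construction choices, ballots and the sieve
principle.

In this paper the pair is read directly from the poset. The bijection
for the first set is as follows.
\begin{quote}
  Give the element $\pi_i$ the interval $[b_i+1,\,i]$, where $b_i$ is
  the nearest smaller letter to the left of $i$ in the word $0\tau$.
\end{quote}
One proposition shows that the intervals determine $\pi$ and the $b_i$,
a second that the $b_i$ determine $\tau$, and a third carries the first
set of pairs to the second. Each takes a paragraph or two and is proved
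from the definitions. The bijections require no matrices, signs or
sieving. The one result we quote is the classical determinant for
permutations with a given descent set, which enters only in
\eqref{formula}, as it does in~\cite{CH}.

\subsection{Background}

A poset is an \emph{interval order} if its elements $x$ can be given
real intervals $[l_x,r_x]$ so that $x$ is below $y$ precisely when
$r_x<l_y$. It is \emph{labeled} if its ground set is $[n]$. That the
downsets of an interval order form a chain is well known; see
Fishburn~\cite{Fishburn} and Bogart~\cite{Bogart}. The successive
differences of this chain are the columns of the composition matrix of
Dukes et al.~\cite{DJK}. Claesson~\cite{Claesson} has recently
strengthened the signed count of ballot matrices to an identity of
species. That work also passes through composition matrices, and its
results do not concern the pairs above.

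The construction closest to ours is that of Claesson and
Linusson~\cite{CL}. They encode an inversion table as a \emph{factorial
poset}, in which every downset is an initial segment of $[n]$, and they
use sorting to choose one factorial poset for each unlabeled interval
order. Proposition~\ref{sorting} is a labeled counterpart of this. Up to
reversing both words and dualizing the poset, the pairs it produces are
the decomposed fixed points of~\cite{CH}.

The two maps on permutations are known. The code in
Proposition~\ref{insertion} is the usual correspondence with increasing
trees~\cite[Section~1.5]{Stanley}. It is the insertion procedure
of~\cite{CH} with each site named by the letter before it, and the
number of its distinct nonzero entries is the Eulerian statistic of
Dumont~\cite{Dumont}. The map $\tau\mapsto\tau^*$ in
Proposition~\ref{reflection} appears, in terms of descent tops, in work
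of Gonz\'alez Nevado~\cite[Section~6]{GN}. Our contribution is the
direct passage from the poset in Proposition~\ref{sorting}, and the
observation that these two maps then suffice.

\section{Terminology and preliminaries}

Fix $n\geq1$, and write $[n]=\{1,\dots,n\}$. The \emph{downset} of an
element of a poset is the set of elements strictly below it.

\subsection{Permutations}

We regard $\pi\in\sym_n$ as a word $\pi_1\dots\pi_n$. Its sets of
\emph{descent positions} and \emph{ascent bottoms} are the following
subsets of $[n-1]$:
$$D(\pi)=\{i : \pi_i>\pi_{i+1}\},\qquad
A(\pi)=\{\pi_i : \pi_i<\pi_{i+1}\}.
$$
Let $S=\{s_1<\dots<s_k\}\subseteq[n-1]$, and put $s_0=0$ and
$s_{k+1}=n$. The number of $\pi\in\sym_n$ with $D(\pi)=S$ is given by
MacMahon's determinant \cite[Example~2.2.4]{Stanley},
\begin{equation}\label{macmahon}
  \det\left[\binom{n-s_i}{s_{j+1}-s_i}\right]_{i,j=0}^{k},
\end{equation}
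in which a binomial coefficient with negative lower index is zero.

\subsection{Inversion tables}

An \emph{inversion table} is an integer sequence $b=b_1\dots b_n$ with
$0\leq b_i<i$ for all $i$. (In~\cite{CH} these are written in the
opposite order.) We write $\ITn$ for the set of inversion tables and
$\dent(b)=\{b_1,\dots,b_n\}$ for the set of entries of $b$.

\section{Inversion tables and interval orders}

\begin{definition}
  For $\pi\in\sym_n$ and $b\in\ITn$, let $P(\pi,b)$ be the interval
  order on $[n]$ in which $\pi_i$ has the interval $[b_i+1,\,i]$.
  Equivalently, the downset of $\pi_i$ is $\{\pi_1,\dots,\pi_{b_i}\}$.
\end{definition}

\begin{proposition}\label{sorting}
  Every interval order $P$ on $[n]$ equals $P(\pi,b)$ for exactly one
  pair $(\pi,b)\in\sym_n\times\ITn$ with $D(\pi)\subseteq\dent(b)$.
\end{proposition}

\begin{proof}
  Take intervals representing $P$. The downset $\{x:r_x<l_y\}$ of $y$
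  grows with $l_y$, so the distinct downsets form a chain
  $\emptyset=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_k$. Put
  $X_{k+1}=[n]$ and call the sets $X_{j+1}\setminus X_j$ \emph{blocks}.
  We have $P=P(\pi,b)$ if and only if every downset is the set of
  letters of a prefix of $\pi$ and $b$ records the lengths of these
  prefixes, that is,
  \begin{enumerate}
  \item[(i)] $\pi$ lists the blocks one after another,
    $X_1\setminus X_0$ first and $X_{k+1}\setminus X_k$ last;
  \item[(ii)] $b_i$ is the size of the downset of $\pi_i$, for all $i$.
  \end{enumerate}

  For any $\pi$ satisfying (i), the sequence $b$ defined by (ii) is an
  inversion table, because $\pi_i$ is not in its own downset
  $\{\pi_1,\dots,\pi_{b_i}\}$. Moreover
  $\dent(b)=\{|X_0|,\dots,|X_k|\}$. Hence $D(\pi)\subseteq\dent(b)$ says
  that $\pi$ descends only between blocks, or in other words that each
  block is listed in increasing order. Exactly one $\pi$ satisfying (i)
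  does this.
\end{proof}

\begin{example}\label{running}
  The nonempty downsets of the poset in Figure~\ref{figure-poset} are
  $\{5\}$, $\{2,5,6\}$ and $\{1,2,5,6\}$. The sorted blocks are
  $5\,|\,26\,|\,1\,|\,34$, so $\pi=526134$. The downsets of these six
  letters have sizes $b=010143$.
\end{example}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.9, semithick,
      v/.style={circle,draw,inner sep=1.5pt,font=\small}]
    \node[v] (p5) at (1.5,0) {5};
    \node[v] (p6) at (0,1)   {6};
    \node[v] (p2) at (1,1)   {2};
    \node[v] (p1) at (2,1)   {1};
    \node[v] (p4) at (0.3,2.2) {4};
    \node[v] (p3) at (1.7,2.2) {3};
    \draw (p5)--(p2) (p5)--(p1) (p2)--(p3) (p2)--(p4)
          (p6)--(p3) (p6)--(p4) (p1)--(p3);
  \end{tikzpicture}
  \qquad\qquad
  \begin{tikzpicture}[x=7mm, y=3.4mm, font=\small]
    \foreach \x in {1,...,6}{
      \draw[black!20] (\x,0.4)--(\x,6.5);
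      \node[below] at (\x,0.4) {\x};}
    \foreach \lab/\lo/\hi in {5/1/1,2/2/2,6/1/3,1/2/4,3/5/5,4/4/6}{
      \draw[thick] (\lo,\hi)--(\hi,\hi);
      \fill (\lo,\hi) circle (1.4pt);
      \fill (\hi,\hi) circle (1.4pt);
      \node[right=1pt] at (\hi,\hi) {\lab};}
  \end{tikzpicture}
  \caption{The poset $P(526134,\,010143)$ and its intervals}
  \label{figure-poset}
\end{figure}

\section{Ascent bottoms}

For $\tau\in\sym_n$, let $b(\tau)=b_1\dots b_n$, where $b_i$ is the
nearest letter to the left of $i$ in the word $0\tau$ that is smaller
than $i$.

\begin{proposition}\label{insertion}
  The map $\tau\mapsto b(\tau)$ is a bijection from $\sym_n$ to $\ITn$,
  and
  $$\dent(b(\tau))=\{0\}\cup A(\tau).$$
\end{proposition}

\begin{proof}
  When the letters larger than $i$ are deleted from $0\tau$, the left
  neighbor of $i$ is $b_i$. So the inverse map starts from the word $0$
  and, for $i=1,\dots,n$, inserts $i$ immediately after $b_i$.

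  If a letter $x$ of $0\tau$ is immediately followed by a larger letter
  $y$, then $b_y=x$. Conversely, if $b_y=x$, then all letters after $x$,
  up to and including $y$, are at least $y$, so $x$ is immediately
  followed by a larger letter. Thus the entries of $b(\tau)$ are the
  ascent bottoms of $0\tau$.
\end{proof}

Next we define three involutions. For $S\subseteq[n-1]$, let
$$S^*=\{n-x : x\in[n-1]\setminus S\},
$$
and note that $S\mapsto S^*$ reverses inclusions. Let
$\pi^{\rev}=\pi_n\dots\pi_1$. Finally, write $0\tau$ clockwise around a
circle and replace every letter $x$ by $n-x$. Let $0\tau^*$ be the word
read clockwise from the new $0$. Making the replacement twice restores
the circle, so $\tau^{**}=\tau$.

\begin{proposition}\label{reflection}
  We have $D(\pi^{\rev})=D(\pi)^*$ and $A(\tau^*)=A(\tau)^*$.
\end{proposition}

\begin{proof}
  Let $x\in[n-1]$. Position $n-x$ is a descent of $\pi^{\rev}$ exactly
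  when $\pi_{x+1}>\pi_x$, that is, when $x\notin D(\pi)$. Since the last
  letter of $\tau$ is followed on the circle by $0$, we have
  $x\in A(\tau)$ exactly when $x$ is followed on the circle by a larger
  letter. The replacement reverses every comparison, so
  $n-x\in A(\tau^*)$ exactly when $x\notin A(\tau)$.
\end{proof}

\section{Decomposition of interval orders}

\begin{theorem}[Claesson and Hannah]\label{main}
  The maps
  $$(\pi,\tau)\mapsto P\bigl(\pi,b(\tau)\bigr)
  \qquad\text{and}\qquad
  (\pi,\tau)\mapsto P\bigl(\pi^{\rev},b(\tau^*)\bigr)
  $$
  are bijections from, respectively,
  $$\{(\pi,\tau)\in\sym_n\times\sym_n : D(\pi)\subseteq A(\tau)\}
  \quad\text{and}\quad
  \{(\pi,\tau)\in\sym_n\times\sym_n : A(\tau)\subseteq D(\pi)\}
  $$
  to the set of labeled interval orders on $[n]$.
\end{theorem}

\begin{proof}
  By Proposition~\ref{insertion}, the map
  $(\pi,\tau)\mapsto(\pi,b(\tau))$ takes the first set bijectively to
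  the pairs of Proposition~\ref{sorting}. By
  Proposition~\ref{reflection}, $A(\tau)\subseteq D(\pi)$ if and only if
  $D(\pi^{\rev})\subseteq A(\tau^*)$. So the involution
  $(\pi,\tau)\mapsto(\pi^{\rev},\tau^*)$ takes the second set
  bijectively to the first.
\end{proof}

\begin{example}
  The table $b=010143$ of Example~\ref{running} gives the insertions
  $$0\to01\to012\to0312\to03142\to031452\to0361452.
  $$
  Thus the poset of Figure~\ref{figure-poset} corresponds to
  $(526134,\,361452)$ in the first set, with $D=\{1,3\}$ and
  $A=\{1,3,4\}$. In the second set it corresponds to
  $(431625,\,521463)$, with $D=\{1,2,4\}$ and $A=\{1,4\}$.
\end{example}

\begin{corollary}[Claesson and Hannah]
  There are exactly as many labeled interval orders on $[n]$ as given
  by~\eqref{formula}.
\end{corollary}

\begin{proof}
  Count the second set of Theorem~\ref{main} according to
  $S=D(\pi)=\{s_1<\dots<s_k\}$. The number of choices for $\pi$ is
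  \eqref{macmahon}. By Proposition~\ref{insertion}, choosing $\tau$ with
  $A(\tau)\subseteq S$ amounts to choosing an inversion table with
  entries in $\{0\}\cup S$. When $s_{r-1}<i\leq s_r$, the entry $b_i$
  may be any of the $r$ values $s_0,\dots,s_{r-1}$. Hence there are
  $\prod_{r=1}^{k+1}r^{s_r-s_{r-1}}$ choices for $\tau$.
\end{proof}

For $n=3$ the sets $\emptyset$, $\{1\}$, $\{2\}$ and $\{1,2\}$
contribute $1\cdot1+2\cdot4+2\cdot2+1\cdot6=19$.

\end{document}
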